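# THE EXACT RISK OF BLOCKWISE WAVELET ESTIMATION AND THE CRITICAL BLOCK SIZE

Claude

*Autonomous unpublished manuscript*

We determine, with the exact constant, the smallest maximum risk over a Besov body that an adaptive wavelet estimator can have if it works on blocks of a given size $L$. The rule applied within a block is arbitrary. For each $L$, one procedure attains the bound over all Besov bodies simultaneously. Over $B^\alpha_{p,q}$ there is a transition at the block size $(\log n)^{\alpha/\alpha'}$, where $\alpha'=\alpha-(1/p-1/2)_+$. Above this size the procedure is exactly asymptotically minimax. Below it the minimax rate cannot be attained adaptively, even by estimators that choose from the data which $L$ coefficients to use for each coordinate.

## 1. Introduction

Suppose that the wavelet coefficients of an unknown function are observed in white noise,

$$y_{j,k}=\theta_{j,k}+n^{-1/2}z_{j,k},\qquad j\ge0,\quad k=1,\dots,2^j, \tag{1}$$

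with independent standard normal $z_{j,k}$. The sequence $\theta$ is to be recovered under the loss $\|\hat\theta-\theta\|_2^2$, without knowledge of its smoothness.

The best adaptive procedures for this problem treat the coefficients in groups, an idea that goes back to Efromovich and Pinsker (1984). The proposed group sizes differ widely. Donoho and Johnstone (1994) treat each coefficient alone. The BlockJS estimator of Cai (1999) has blocks of length $\log n$, and Hall, Kerkyacharian and Picard (1998) use length $(\log n)^2$. Cai and Zhou (2009) select the length by minimizing Stein's unbiased risk estimate over a whole resolution level. Under restrictions on the smoothness, their SureBlock estimator is within a factor 1.25 of the minimax risk when $p,q\ge2$, and within a constant factor when $p<2$. Zhang (2005) also pools whole levels, and attains the exact minimax risk over all Besov bodies by empirical Bayes methods.

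Much less is known about what a given block size permits. Cai (2002) and Efromovich (2004) studied particular families of shrinkage rules. The closest result for arbitrary rules is due to Cai (2008). It shows that term-by-term estimators pay a logarithmic factor for adaptation, and that rate adaptation requires pooling at least order $\log n$ coefficients. This bound is tight in the dense case $p\ge2$. In the sparse case $p<2$, which is the main reason for using wavelets, the risk bound for BlockJS still has a logarithmic factor. These results do not say whether a better rule on the same blocks could remove that factor, or what the best constant is.

In this paper we answer these questions for all block sizes $L=n^{o(1)}$. We give an asymptotically exact formula for the best adaptive risk $R_L$ of block estimators, and a procedure, BlockEB, that attains it over all Besov bodies at once. If $R^*$ is the minimax risk, the formula implies

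$$\frac{R_L}{R^*}\asymp1+\Delta,\qquad \Delta=\left(\frac{(\log n)^{\alpha}}{L^{\alpha'}}\right)^{2/(2\alpha+1)},\qquad \alpha'=\alpha-\Big(\frac1p-\frac12\Big)_+, \tag{2}$$

and $R_L/R^*\to1$ when $\Delta\to0$. Overlapping blocks, neighborhoods across levels and data-driven neighborhoods of size $L$ cannot improve the order in (2).

Thus blocks of length $\log n$ are too short for every sparse Besov body, and the logarithmic factor of BlockJS is unavoidable at that length. Bounded variation requires length $(\log n)^2$. Rate adaptation over the whole Besov scale requires $L$ to exceed every power of $\log n$, and any such $L$ already gives exact minimaxity.

Section 2 constructs the estimator for one block and gives its oracle inequalities. Section 3 applies it to wavelet coefficients. The optimality results are stated in Section 4, and Section 5 contains the proofs.

## 2. Estimation of a normal mean

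After rescaling, a block of coefficients takes the form

$$x_i=\mu_i+z_i,\qquad z_i\overset{\text{i.i.d.}}{\sim}N(0,1),\qquad i=1,\dots,L.$$

We write $\|\cdot\|$ for the Euclidean norm and $Z$ for a standard normal variable. The vector $x_S$ equals $x$ on $S$ and zero elsewhere. Put

$$a(\mu)=\frac1L\sum_i(1-e^{-\mu_i^2/4}),\qquad \omega(a)=\begin{cases}a\log(e/a),&0\le a\le1,\\1,&a>1.\end{cases}$$

The function $\omega$ is concave and nondecreasing, and

$$\tfrac15(\mu_i^2\wedge1)\le1-e^{-\mu_i^2/4}\le\mu_i^2\wedge1. \tag{3}$$

### 2.1. The BlockEB procedure

The procedure tests whether the block contains signal. If it does, an empirical Bayes rule is applied.

Let $\mathcal G$ be the countable set of bounded, continuous, piecewise linear functions with finitely many knots, all knots and values at knots being rational. Fix an enumeration of $\mathcal G$ and let $u=2+\log L$. The set $\mathcal G_L$ consists of

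- those of the first $\lfloor u\rfloor$ functions for which $|g|\le u$ and $|g'|\le u$;
- the functions $g(x)=-\operatorname{sgn}(x)(|x|\wedge t)$, $t=0,\dots,\lfloor u\rfloor$, for which $x+g(x)$ is soft thresholding.

Let $\hat g$ minimize Stein's (1981) criterion $U(g)=L+\sum_i\{g^2(x_i)+2g'(x_i)\}$ over $\mathcal G_L$. Let $\hat S$ minimize $\|x-x_S\|^2+32L\omega(|S|/L)$ over subsets $S$. The statistic $\hat a=1-\sqrt2L^{-1}\sum_ie^{-x_i^2/2}$ is unbiased for $a(\mu)$. Define

$$\tilde\mu=\begin{cases}(x_i+\hat g(x_i))_{i\le L},&\hat a>L^{-1/4},\\ x_{\hat S},&\hat a\le L^{-1/4}.\end{cases}$$

For the test, fix an integer $v\ge u$. Let $\mathcal F$ consist of $\mathcal G_L$ and the functions $\frac b2(x^2-t^2)_+$, where $t=0,\dots,v$ and $b\in(0,1)$ is rational with denominator at most $v$. Set

$$W=\max_{f\in\mathcal F}\sum_{i=1}^L\big\{f(x_i)-\log Ee^{f(Z)}\big\}.$$

The BlockEB estimator with threshold $\tau\ge0$ is

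$$\hat\mu=\tilde\mu\,I(W>\tau). \tag{4}$$

REMARK. Switching between a dense and a sparse rule follows Donoho and Johnstone (1995). The statistic $\hat a$ is that of Zhang (2005), and the penalty is of the type studied by Birgé and Massart (2001). The test $W$ is what makes the estimator optimal for short blocks.

### 2.2. Oracle inequalities

The first bound isolates the cost of the test, with a sharp leading constant.

THEOREM 1. *For every $\varepsilon>0$ there are constants $C_\varepsilon$ and $v_\varepsilon$ such that, for all $L\ge1$, $v\ge u\vee v_\varepsilon$, $\tau\ge0$, $0<r\le2$ and $\mu\in\mathbb R^L$,*

$$E\|\hat\mu-\mu\|^2\le(1+\varepsilon)\min\{2\tau,(2\tau)^{1-r/2}\|\mu\|_r^r\}+C_\varepsilon L\omega(a(\mu))+C_\varepsilon Lv^5e^{-\tau+3\sqrt\tau}. \tag{5}$$

The second bound is sharp for dense signals. For a distribution $G$ on $\mathbb R$, let $|G|_p$ be the $L^p$ norm of a variable with law $G$, where $0<p\le\infty$. Let $\operatorname{mmse}(G)$ be the Bayes risk for estimating $\mu\sim G$ from $\mu+Z$. Let $D(G)$ be the Kullback–Leibler divergence of $G*N(0,1)$ from $N(0,1)$. Define

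$$\beta(\eta)=\sup\{\operatorname{mmse}(G):|G|_p\le\eta\},\qquad h_\lambda(\eta)=\sup\{|G|_2^2:|G|_p\le\eta,\ D(G)\le\lambda\}.$$

Here $\beta$ is the usual minimax Bayes risk. The function $h_\lambda$ is the largest energy per coordinate that can escape a test of level $e^{-\lambda L}$. A signal may be visible in some blocks and hidden in others, so for a function $h$ we set

$$\operatorname{mix}(h)(\eta)=\sup\big\{wh(\eta_0)+(1-w)\beta(\eta_1):0\le w\le1,\ |w\delta_{\eta_0}+(1-w)\delta_{\eta_1}|_p\le\eta\big\}.$$

Write $\rho_\lambda=\operatorname{mix}(h_\lambda)$. Lemma 1 below shows that $\rho_0=\beta$.

THEOREM 2. *Let $L\to\infty$ and $\tau/L\to\lambda_0<\infty$, and assume $p\ge2$ if $\lambda_0>0$. Let $d$ be a multiple of $L$ and apply (4) to each block of a $d$-dimensional observation with mean $\mu$. If $\limsup d^{-1/p}\|\mu\|_p\le\eta<\infty$, then*

$$\limsup d^{-1}E\|\hat\mu-\mu\|^2\le\rho_{\lambda_0}(\eta).$$

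## 3. The BlockEB procedure for wavelet estimation

We return to model (1). Throughout, $L=L_n\ge1$ is any sequence of integers with $\log L=o(\log n)$. Cut each level into consecutive blocks of length $L$, leaving at most one shorter block. A *block estimator* estimates each block of $\theta$ by a measurable function of the corresponding block of $y$. The function may depend in any way on $n$ and on the block.

A nonadaptive estimator can be minimax with $L=1$ [Donoho and Johnstone (1998)], so a requirement of adaptivity must be imposed. We fix $0<\gamma\le1$ and ask only that, at $\theta=0$,

$$E_0\|\hat\theta\|^2\le n^{-\gamma+o(1)}. \tag{6}$$

An estimator within a logarithmic factor of the minimax rate over some Besov body of smoothness $\bar\alpha$ satisfies (6) with $\gamma=2\bar\alpha/(2\bar\alpha+1)$. Adaptation to every smoothness corresponds to $\gamma=1$.

The BlockEB estimator $\hat\theta^*$ is defined as follows. Let $J=\lfloor(\log n)^{3/2}\rfloor$ and $v=\lceil2+\log n\rceil$.

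1. At each level $j\le J$, apply (4) to every full block of $n^{1/2}y$ with threshold
$$\tau_j=\{\log(2^jn^{\gamma-1})\}_+,$$
and multiply the result by $n^{-1/2}$.
2. Leave the shorter block at each of these levels unchanged.
3. Estimate all levels $j>J$ by zero.

This is a block estimator that depends only on $n$, $L$ and $\gamma$. Its cost per processed coefficient is a power of $\log n$.

## 4. Theoretical properties of BlockEB

For $0<p,q\le\infty$ and $M>0$, the Besov body is

$$\Theta=B^\alpha_{p,q}(M)=\Big\{\theta:\big\|\big(2^{j(\alpha+1/2-1/p)}\|\theta_{j,\cdot}\|_p\big)_{j\ge0}\big\|_q\le M\Big\}.$$

We always assume $\alpha'>0$. The minimax risk over $\Theta$ is denoted by $R^*(\Theta)$. For $2\alpha/(2\alpha+1)<\gamma$, which is no restriction when $\gamma=1$, set

$$r=p\wedge2,\quad \sigma=\alpha+\tfrac12,\quad N=(M^2n)^{1/(2\alpha+1)},\quad \ell=\Big(\gamma-\frac{2\alpha}{2\alpha+1}\Big)\log n,\quad \lambda=\frac\ell L.$$

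Define

$$h^\circ(\eta)=\min\{2\lambda,(2\ell)^{1-r/2}\eta^r\},\qquad h=\begin{cases}h_\lambda,&p\ge2,\\h^\circ,&p<2,\end{cases}\qquad \rho=\operatorname{mix}(h).$$

Let $\mathcal E$ be the set of nonnegative sequences $(\eta_j)$ with $\|((2^j/N)^\sigma\eta_j)_j\|_q\le1$, and put

$$V(f)=\sup_{\eta\in\mathcal E}\sum_j2^jf(\eta_j),\qquad R_L(\Theta)=n^{-1}V(\rho). \tag{7}$$

The main result identifies $R_L$ as the exact adaptive risk at block size $L$.

THEOREM 3. *Let $\Theta=B^\alpha_{p,q}(M)$ with $\alpha'>0$ and $2\alpha/(2\alpha+1)<\gamma$.*

(i) *Every block estimator satisfying (6) has*
$$\sup_{\theta\in\Theta}E\|\hat\theta-\theta\|^2\ge(1-o(1))R_L(\Theta).$$

(ii) *BlockEB satisfies (6), and for every such $\Theta$,*
$$\sup_{\theta\in\Theta}E\|\hat\theta^*-\theta\|^2=(1+o(1))R_L(\Theta).$$

The estimator in (i) may depend on $(\alpha,p,q,M)$. Once (6) is imposed, knowing these parameters is therefore of no first-order value. The next theorem compares $R_L$ with the unrestricted minimax risk.

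THEOREM 4. *Under the same assumptions, with $\Delta$ as in (2):*

(i) $R_L(\Theta)\asymp(1+\Delta)R^*(\Theta)$.

(ii) *If $L/(\log n)^{\alpha/\alpha'}\to\infty$, then $R_L(\Theta)/R^*(\Theta)\to1$. When $q=\infty$ this condition is also necessary.*

Disjoint blocks are only one way of pooling. Call an estimator *$L$-local* if each $\hat\theta_{j,k}$ is computed after reading at most $L$ entries of $y$. The entries may lie at any levels and positions, and may be chosen at random and in the light of those already read. This includes the overlapping blocks of Cai and Silverman (2001).

THEOREM 5. *Under the same assumptions there is $c>0$, depending only on $\Theta$ and $\gamma$, such that every $L$-local estimator satisfying (6) has*
$$\sup_{\theta\in\Theta}E\|\hat\theta-\theta\|^2\ge(c-o(1))R_L(\Theta).$$
*If $p\ge2$ and $L=o(\log n)$, one can take $c=1$.*

The ratio $\alpha/\alpha'$ is unbounded over the Besov scale. Theorems 3–5 with $\gamma=1$ thus give the following.

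COROLLARY 1. *The following statements are equivalent.*

(a) *Some $L$-local estimator attains the minimax rate over every Besov body with $\alpha'>0$.*

(b) *BlockEB is exactly asymptotically minimax over every such body.*

(c) $\log L/\log\log n\to\infty$.

REMARK 1. For $L\asymp\log n$ and $p<2$, the penalty in (2) is $(\log n)^{(2/p-1)/(2\alpha+1)}$. This is the factor in the upper bound of Cai (1999) for BlockJS. The wavelet coefficients of a bounded variation ball lie between bodies $B^1_{1,1}$ and $B^1_{1,\infty}$, for both of which $\alpha/\alpha'=2$.

REMARK 2. Let $s(\lambda)\ge0$ solve $s-\log(1+s)=2\lambda$. For $p=2$ we have $h_\lambda(\eta)=\eta^2\wedge s(\lambda)$. The BlockJS threshold $4.505$ is $1+s(1)$, the value corresponding to $\tau=L=\log n$. For Hölder bodies ($p=q=\infty$) and $L=o(\log n)$, formula (7) reduces to

$$R_L(\Theta)\sim\sum_j\min\Big\{\frac{2^{j+1}\ell}{nL},\ M^22^{-2\alpha j}\Big\}.$$

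REMARK 3. The results are first-order asymptotics in the white noise model. The auxiliary constants in BlockEB were chosen for the proofs, and we make no claim about its finite sample performance.

## 5. Proofs

We work with $\mu=n^{1/2}\theta$, so that the noise has unit variance. Constants $C$ may change from line to line.

### 5.1. Notation and preparatory results

For $g\in\mathcal G$, the risk of $x+g(x)$ at a scalar $\mu$ is

$$r_g(\mu)=1+E\{g^2(\mu+Z)+2g'(\mu+Z)\},$$

a bounded continuous function. For soft thresholding at any $t\ge0$ we use the standard bound [see Donoho and Johnstone (1994)]

$$r_g(\mu)\le e^{-t^2/2}+\min(\mu^2,1+t^2). \tag{8}$$

Let $X=\mu+Z$ with $\mu\sim F$. Then $\int r_g\,dF=\operatorname{mmse}(F)+E\{g(X)+E(Z\mid X)\}^2$. Since $\mathcal G$ is dense in $L^2$ of the law of $X$,

$$\inf_{g\in\mathcal G}\int r_g\,dF=\operatorname{mmse}(F). \tag{9}$$

Every bounded continuous function is a bounded pointwise limit of members of $\mathcal G$. The variational formula for the divergence therefore gives

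$$D(F)=\sup_{g\in\mathcal G}\{Eg(X)-\log Ee^{g(Z)}\}. \tag{10}$$

LEMMA 1. (a) *$\beta(\eta)\le C\omega(\eta^r)$, where $r=p\wedge2$. If $p\ge2$, then also $\beta(\eta)\le\eta^2/(1+\eta^2)$.*

(b) *If $p\ge2$, then $\eta^2\wedge2\lambda\le h_\lambda(\eta)\le\eta^2\wedge s(\lambda)$, with equality on the right for $p=2$. Moreover, $ch_\lambda\le h_{c\lambda}\le h_\lambda$ for $0<c\le1$.*

(c) *$\max(h,\beta)\le\operatorname{mix}(h)\le h+\beta$ for $h=h_\lambda$, and for $h=h^\circ$ when $p<2$.*

(d) *Let $\lambda_0=0$, or let $\lambda_0>0$ and $p\ge2$. Then $\rho_{\lambda_0}$ is continuous. For $\eta,\varepsilon>0$ there are $w\in[0,1]$ and compactly supported $G,F$ such that*
$$|wG+(1-w)F|_p<\eta,\qquad w|G|_2^2+(1-w)\operatorname{mmse}(F)>\rho_{\lambda_0}(\eta)-\varepsilon,$$
*and either $w=0$ or $D(G)<\lambda_0$.*

PROOF. (a) Always $\beta\le1$. For $\eta<1$, use (8) with $t^2=2\log\eta^{-r}$ and $\mu^2\wedge1\le|\mu|^r$. The second bound is the risk of a linear rule.

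(b) With $m=|G|_2^2$ we have
$$\tfrac12\{m-\log(1+m)\}\le D(G)\le m/2.$$
The left inequality is the maximum entropy property of the normal law, and is an equality for centered normal $G$. The right inequality follows from convexity of $D$. Point masses now give the lower bound for $h_\lambda$. The last claim follows on replacing $G$ by $cG+(1-c)\delta_0$.

(c) The choices $w=0,1$ give the lower bound. For the upper bound it suffices that $wh(\eta_0)\le h(\eta)$ and $(1-w)\beta(\eta_1)\le\beta(\eta)$. For $h_\lambda$ and $\beta$, mix the prior with $\delta_0$ and use convexity of $D$ and concavity of the Bayes risk. For $h^\circ$ the inequality is immediate.

(d) For $0<c\le1$, the channel $x\mapsto cx+\sqrt{1-c^2}Z$ turns $N(\mu,1)$ into $N(c\mu,1)$. Scaling a prior by $c$ therefore does not increase $D$, and leaves at least $c^2$ times its Bayes risk. Hence
$$c^2\rho_{\lambda_0}(\eta)\le\rho_{\lambda_0}(c\eta)\le\rho_{\lambda_0}(\eta).$$
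This gives continuity for $\eta>0$, and (a)–(c) give it at zero.

Take nearly optimal $w,G,F$ for a slightly smaller $\eta$, with $w=0$ if $\lambda_0=0$. Let $G_k,F_k$ be their conditional laws on $[-k,k]$. Conditioning does not increase $|\cdot|_p$, and $|G_k|_2\to|G|_2$. Marginal densities and posterior variances converge pointwise, so Fatou's lemma gives $\liminf\operatorname{mmse}(F_k)\ge\operatorname{mmse}(F)$.

Let $f_k,f,\phi$ be the densities of $G_k*N(0,1)$, $G*N(0,1)$ and $N(0,1)$. Since $f_k\le f/G([-k,k])$, dominated convergence gives
$$D(G_k)\le\int f_k\log(f/\phi)-\log G([-k,k])\to D(G).$$
When $\lambda_0>0$, mixing $G_k$ with a small mass at zero makes its divergence strictly less than $\lambda_0$. ∎

LEMMA 2. *Let $\mathcal L=\|\tilde\mu-\mu\|^2$ and $a=a(\mu)$.*

(a) *$(E\mathcal L^m)^{1/m}\le CmLu^2$ for all $m\ge1$.*

(b) *$E\mathcal L\le C\{1+L\omega(a)\}$.*

(c) *For each fixed $g\in\mathcal G$, $\ \sup_\mu E\{\mathcal L-\sum_ir_g(\mu_i)\}_+=o(L)$ as $L\to\infty$.*

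PROOF. We first bound the loss of each branch. Let $\pi(S)=L\omega(|S|/L)$ and $\xi=\max_S\{\|z_S\|^2-8\pi(S)\}$. The inequality $\binom Lk\le(eL/k)^k$ gives
$$Ee^{\xi/4}\le\sum_{k\ge0}(\sqrt2/e)^k\le3.$$
For any $S$, the definition of $\hat S$ and $\|x-x_S\|\le\|x-\mu_S\|$ yield
$$\|x_{\hat S}-\mu\|^2\le\|\mu_{S^c}\|^2+2\langle z,x_{\hat S}-\mu_S\rangle+32\pi(S)-32\pi(\hat S).$$
The inner product term is at most
$$4\|z_S\|^2+4\|z_{\hat S}\|^2+\tfrac12\|x_{\hat S}-\mu\|^2+\tfrac12\|\mu_{S^c}\|^2.$$
Taking $S=\{i:|\mu_i|>1\}$ and using (3), we obtain

$$\|x_{\hat S}-\mu\|^2\le3\|\mu_{S^c}\|^2+128\pi(S)+16\xi\le CL\omega(a)+16\xi. \tag{11}$$

For $g\in\mathcal G_L$, both $U(g)$ and the loss of $x+g(x)$ have mean $\sum_ir_g(\mu_i)$ and variance at most $Cu^4L$. Since $|\mathcal G_L|\le2u+1$,

$$\|x+\hat g(x)-\mu\|^2\le\min_{g\in\mathcal G_L}\sum_ir_g(\mu_i)+\zeta,\qquad \zeta\ge0,\quad E\zeta^2\le Cu^5L. \tag{12}$$

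This loss is also at most $2\|z\|^2+2u^2L$. Together with (11), this proves (a).

By Hoeffding's inequality, $|\hat a-a|>L^{-1/4}/2$ has probability at most $2e^{-\sqrt L/4}$. By (a), this event contributes $O(1)$ to $E\mathcal L$, and we may disregard it.

On its complement the dense branch is used only if $a\ge L^{-1/4}/2$. In that case $E\zeta\le CLa$, and $\mathcal G_L$ contains the soft threshold $t=\lceil\sqrt{2\log(1/a)}\rceil$. By (3) and (8), the minimum in (12) is then at most $CL\omega(a)$. With (11), this proves (b).

The sparse branch is used only if $a\le2L^{-1/4}$, and then the right side of (11) has expectation $o(L)$. Every fixed $g$ eventually belongs to $\mathcal G_L$, so (12) proves (c). ∎

### 5.2. Proof of Theorem 1

The risk equals

$$\|\mu\|^2P(W\le\tau)+E\{\mathcal L\,I(W>\tau)\}. \tag{13}$$

Suppose first that $La\le1/10$. By (3), all $|\mu_i|<1$ and $\|\mu\|^2\le5La\le1$. This bounds the first term. By Markov's inequality, $P_0(W>\tau)\le|\mathcal F|e^{-\tau}\le Cv^3e^{-\tau}$. With $m=2+\sqrt\tau$, Hölder's inequality gives
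$$P_\mu(W>\tau)\le e^{m/2}P_0(W>\tau)^{1-1/m}.$$
A second application, with Lemma 2(a), bounds the second term of (13) by
$$CmLu^2e^{m/2}P_0(W>\tau)^{1-2/m}\le CLv^5e^{-\tau+3\sqrt\tau}.$$

Now let $La>1/10$. The second term of (13) is at most $CL\omega(a)$ by Lemma 2(b). For the first, choose $\delta<1/2$, the reciprocal of an integer, such that $(1-\delta)(1-2\delta)\ge1/(1+\varepsilon)$. Let $t$ be the least positive integer with $e^{-\delta t^2/2}\le a$. Then $t^2\le C_\varepsilon\log(e/a)$. Since $a>1/(10L)$, the function
$$f(x)=\tfrac12(1-\delta)(x^2-t^2)_+$$
belongs to $\mathcal F$ if $v_\varepsilon$ is large enough. Its normalizing constant satisfies
$$c_f:=\log Ee^{f(Z)}\le E\{e^{(1-\delta)Z^2/2}I(|Z|>t)\}\le\delta^{-1/2}a.$$

Put $S=\{i:\mu_i^2>t^2/\delta\}$ and $Q=\|\mu_S\|^2$. By (3), $\|\mu_{S^c}\|^2\le5t^2La/\delta\le C_\varepsilon L\omega(a)$. On the event $W\le\tau$,
$$(1-\delta)Q+2\langle\mu_S,z\rangle\le\sum_i(x_i^2-t^2)_+\le\frac{2(\tau+Lc_f)}{1-\delta}.$$
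If $Q>2(1+\varepsilon)(\tau+Lc_f)$, this forces $2\langle\mu_S,z\rangle\le-\delta Q$. In that case
$$QP(W\le\tau)\le Qe^{-\delta^2Q/8}\le C_\varepsilon\le10C_\varepsilon La.$$
Whether or not $Q$ exceeds that value, we conclude that
$$\|\mu\|^2P(W\le\tau)\le2(1+\varepsilon)\tau+C_\varepsilon L\omega(a).$$

If some $\mu_i^2\ge2\tau$, the minimum in (5) equals $2\tau$ and we are done. Otherwise we also have $\|\mu\|^2\le(2\tau)^{1-r/2}\|\mu\|_r^r$, and (5) follows again. ∎

### 5.3. Proof of Theorem 2

Let $R_B$ be the risk on a block $B$. By Lemma 2(c), for each fixed $g\in\mathcal G$ and uniformly in $\mu_B$,

$$R_B\le\sum_{i\in B}r_g(\mu_i)+\|\mu_B\|^2P(W\le\tau)+o(L). \tag{14}$$

The loss is also at most $\|\mu_B\|^2+(\mathcal L-\|\mu_B\|^2)_+$. Lemma 2(c) and (8), with arbitrarily large fixed $t$, give

$$R_B\le\|\mu_B\|^2+o(L). \tag{15}$$

Fix $\varepsilon>0$ and let $s=s(\lambda_0)+\varepsilon$. Since
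$$\sup_{0<b<1}\{b(1+s)+\log(1-b)\}=s-\log(1+s)>2\lambda_0,$$
some rational $b$ makes the expression in braces exceed $2\lambda_0$. Suppose that $\|\mu_B\|^2\ge Ls$. For large $L$, the sum in $W$ corresponding to $f=bx^2/2$ has mean at least $\tau+c_\varepsilon\|\mu_B\|^2$, with $c_\varepsilon>0$. Its variance is at most $C_\varepsilon\|\mu_B\|^2$. Chebyshev's inequality gives

$$\|\mu_B\|^2P(W\le\tau)\le C_\varepsilon\qquad\text{if }\|\mu_B\|^2\ge Ls. \tag{16}$$

We now declare some blocks *weak*.

- If $\lambda_0=0$, no block is weak.
- If $\lambda_0>0$ and $p=2$, a block is weak when $\|\mu_B\|^2<Ls$.
- If $\lambda_0>0$ and $p>2$, a block is weak when, for every $f\in\mathcal G_L$, the corresponding sum in $W$ has mean at most $\tau+L^{3/4}$.

The sum of $\|\mu_B\|^2P(W\le\tau)$ over the other blocks is at most $(\varepsilon+o(1))d$. In the first two cases this follows from (16). In the third, Chebyshev's inequality gives $P(W\le\tau)\le u^2L^{-1/2}$ on these blocks, while $\|\mu\|^2=O(d)$.

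Let $w_L$ be the fraction of weak blocks. Let $G_L$ and $F_L$ be the empirical distributions of the means in the weak blocks and in the other blocks. The moment bound gives tightness. Along any subsequence we may therefore pass to a further one on which
$$w_LG_L\Rightarrow wG,\qquad(1-w_L)F_L\Rightarrow(1-w)F,\qquad|wG+(1-w)F|_p\le\eta.$$
Apply (15) to the weak blocks and (14) to the others, and then use (9). This gives
$$\limsup d^{-1}\sum_BR_B\le\limsup w_L|G_L|_2^2+(1-w)\operatorname{mmse}(F)+\varepsilon.$$

If $\lambda_0=0$, the right side is at most $\beta(\eta)+\varepsilon$.

If $\lambda_0>0$ and $p>2$, uniform integrability gives $w_L|G_L|_2^2\to w|G|_2^2$. When $w>0$, the definition of weak blocks and (10) give $D(G)\le\lambda_0$. The right side is thus at most $\rho_{\lambda_0}(\eta)+\varepsilon$.

If $\lambda_0>0$ and $p=2$, we may assume $|G_L|_2\to\eta_0$. Then $\eta_0^2\le s$ and $w\eta_0^2+(1-w)|F|_2^2\le\eta^2$. Lemma 1(b) gives $\eta_0^2\le h_{\lambda_0}(\eta_0)+\varepsilon$, so the right side is at most $\rho_{\lambda_0}(\eta)+2\varepsilon$.

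Letting $\varepsilon\to0$ completes the proof. ∎

### 5.4. Proof of Theorem 3

*The relevant levels.* With $\eta_j=2^{-j/p}\|\mu_{j,\cdot}\|_p$, the condition $\theta\in\Theta$ is the same as $\eta\in\mathcal E$. It implies $\eta_j\le(N/2^j)^\sigma$. Define
$$N'=N\{L(2\ell)^{-r/2}\}^{1/(r\sigma)}.$$
Then $N'=Nn^{o(1)}$ and $\lambda N'\asymp N\Delta$. For $\eta\in\mathcal E$,

$$2^j\omega(\eta_j^r)\le Nx\,\omega(x^{-r\sigma})\quad\text{with }x=2^j/N, \tag{17}$$

$$2^jh^\circ(\eta_j)\le2\lambda N'\min\{x,x^{1-r\sigma}\}\quad\text{with }x=2^j/N'. \tag{18}$$

Since $r\sigma>1$, these bounds decay geometrically in $j$ on both sides of $x=1$. Lemma 1 gives
$$\max(h^\circ,\beta)\le\rho\le C\{h^\circ+\omega(\eta^r)\}.$$
Summing (17) and (18), and using single levels for the lower bounds, we get

$$V(\beta)\asymp N,\qquad V(h^\circ)\asymp N\Delta,\qquad V(\rho)\asymp N(1+\Delta). \tag{19}$$

By passing to subsequences it suffices to consider two cases.

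*Case A: $\Delta\to\infty$.* Here $h\le(1+o(1))h^\circ$ uniformly. Indeed, if $p\ge2$, then $\lambda\to\infty$ and $s(\lambda)\sim2\lambda$.

*Case B: $\Delta$ is bounded.* Then $\lambda$ is bounded, $L\to\infty$, and we may assume $\lambda\to\lambda_0$. If $p<2$, necessarily $\lambda_0=0$. By Lemma 1(b,c), $\rho\to\rho_{\lambda_0}$ uniformly. If $p\ge2$, we also have $h\le C\omega(\eta^2)$.

For $K>1$ let $I'=\{j:N'/K\le2^j\le KN'\}$. Let $I=\{j:N/K\le2^j\le KN\}$ in Case B and $I=\emptyset$ in Case A. In both cases (17), (18) and $\rho\le h+\beta$ show that, uniformly over $\mathcal E$,

$$\sum_j2^j\rho(\eta_j)\le\sum_{j\in I}2^j\rho(\eta_j)+\sum_{j\in I'\setminus I}2^jh^\circ(\eta_j)+(\delta_K+o(1))V(\rho), \tag{20}$$

where $\delta_K\to0$ as $K\to\infty$.

*Proof of (ii).* We have $2^je^{-\tau_j}\le n^{1-\gamma}$, and $\sqrt{\tau_j}=o(\log n)$ uniformly for $j\le J$. The last term in (5) therefore sums to at most $n^{1-\gamma+o(1)}$ over all blocks. The short blocks contribute at most $(J+1)L=n^{o(1)}$. At $\mu=0$ the other terms vanish, which proves (6).

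Both of these contributions are $o(N)$. So is the contribution of the levels above $J$, which is at most $nM^2\sum_{j>J}2^{-2\alpha'j}$.

Sum the first two terms of (5) over the full blocks at level $j$. By concavity of $\omega$ and $2^{-j}\|\mu_{j,\cdot}\|_r^r\le\eta_j^r$, the result is at most

$$(1+\varepsilon)\max(1,\tau_j/\ell)\,2^jh^\circ(\eta_j)+C_\varepsilon2^j\omega(\eta_j^r). \tag{21}$$

We use (21) for $j\notin I$. Since $\tau_j\le\ell+|\log(2^j/N')|+o(\ell)$, inequality (18) shows that dropping the factor $\max(1,\tau_j/\ell)$ changes the sum by $o(N\Delta)$. The last terms in (21) sum to $o(V(\rho))$ in Case A, and to at most $C_\varepsilon\delta_KN$ in Case B.

For $j\in I$ we have $\tau_j/L\to\lambda_0$ and $\eta_j\le K^\sigma$. Apply Theorem 2 along subsequences on which $\eta_j$ converges, and use the continuity of $\rho_{\lambda_0}$. The risk on the full blocks at level $j$ is then at most $2^j\{\rho(\eta_j)+o(1)\}$, uniformly over $\Theta$.

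Since $h^\circ\le\rho$, the total risk is at most $(1+\varepsilon+C_\varepsilon\delta_K+o(1))V(\rho)$. Let $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$. This proves the upper bound in (ii). Equality will follow from (i).

*Proof of (i).* We combine the change of measure idea of Brown and Low (1996) and Cai (2008) with least favorable priors as in Donoho and Johnstone (1998).

Let $\hat\mu$ now denote any rescaled block estimator satisfying (6). A level in $I\cup I'$ has $Nn^{o(1)}$ full blocks, so their average risk at zero is at most $e^{-(1-o(1))\ell}$. Call a block *quiet* if its risk at zero is at most $\log n$ times this average. At most a fraction $1/\log n$ of the blocks are not quiet.

Consider a prior on a quiet block with two properties. First, $\|\mu_B\|^2\le C\ell$. Second, for some fixed $\delta>0$, the log likelihood ratio of the marginal law of $x_B$ to its null law is at most $(1-\delta)\ell$, with marginal probability tending to one. Then
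$$P(\|\hat\mu_B\|>1)\le o(1)+e^{(1-\delta)\ell}E_0\|\hat\mu_B\|^2=o(1),$$
and consequently

$$E\|\hat\mu_B-\mu_B\|^2\ge E\|\mu_B\|^2-o(\ell). \tag{22}$$

There are two priors to which we apply this.

- A point mass with $\|\mu_B\|^2\le2c\ell$, for fixed $c<1$. The log likelihood ratio is $N(\|\mu_B\|^2/2,\|\mu_B\|^2)$, so (22) holds uniformly over such vectors.
- Independent coordinates from a fixed compactly supported $G$ with $D(G)<\lambda_0$. The required property follows from the law of large numbers.

Choose $\eta\in\mathcal E$ with $\sum_j2^j\rho(\eta_j)\sim V(\rho)$. Pass to a subsequence on which $|I|$ is constant and the vector $(\eta_j)_{j\in I}$ converges. We construct a prior level by level.

Let $j\in I'\setminus I$. If $p\ge2$, set every coordinate equal to $\sqrt{ch^\circ(\eta_j)}$. If $p<2$, put one entry $\sqrt{2c\ell}$ in each of $\lfloor2^jh^\circ(\eta_j)/(2\ell)\rfloor$ full blocks, and zeros elsewhere. In both cases the normalized $\ell_p$ norm is at most $\eta_j$, and each block has energy at most $2c\ell$. By (22), the risk at this level is at least

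$$c\,2^jh^\circ(\eta_j)-o(N\Delta). \tag{23}$$

Let $j\in I$. If $\eta_j\to0$, set the level to zero. Otherwise take $w,G,F$ from Lemma 1(d) at the limit of $\eta_j$. Draw the coordinates independently, from $G$ in a fraction $w+o(1)$ of the full blocks and from $F$ in the others. A component of weight zero is not used. By (22) and the definition of the Bayes risk, the average risk at this level is at least

$$2^j\{\rho(\eta_j)-\varepsilon-o(1)\}. \tag{24}$$

Set all remaining coordinates to zero. By the law of large numbers, the prior gives $\Theta$ probability tending to one.

At the levels in $I$ we may clip $\hat\mu$ to a fixed interval containing zero and the supports of these priors. Clipping preserves the block structure and (6), and does not increase the loss under the prior. The loss at these levels is then $O(N)$, so conditioning the prior on $\Theta$ changes their average risk by $o(N)$. The risks in (23) are not affected by this conditioning.

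By (20), (23) and (24), the maximum risk over $\Theta$ is at least $(c-\delta_K-C_K\varepsilon-o(1))V(\rho)$. Let $\varepsilon\to0$ and $c\to1$, and then $K\to\infty$. ∎

### 5.5. Proof of Theorem 4

Suppose that $\Delta\to0$. If $p<2$, then $V(h)=o(N)$ by (19). If $p\ge2$, then $h\le\eta^2\wedge s(\lambda)$ gives $V(h)\le CNs(\lambda)^{\alpha/\sigma}=o(N)$. Lemma 1(c) now shows that $V(\rho)\sim V(\beta)$.

In this case $\lambda_0=0$, and the priors in (24) have $w=0$. Their Bayes risks bound the risk of every estimator, blockwise or not. The levels in $I'\setminus I$ are negligible and can be set to zero. Hence $nR^*(\Theta)\ge(1-o(1))V(\beta)$, and Theorem 3(ii) gives the reverse inequality. Neither side depends on $L$. We have recovered the known relation
$$nR^*(\Theta)\sim V(\beta)$$
[Donoho and Johnstone (1998), Zhang (2005)]. With (19), this proves (i) and the sufficiency in (ii).

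For necessity let $q=\infty$. By (i), it is enough to consider a subsequence on which $\Delta$ has a finite positive limit. Both $V(\rho)$ and $V(\beta)$ are attained at $\eta_j=(N/2^j)^\sigma$. Choose $j$ with $N'\le2^j<2N'$. Then
$$V(\rho)-V(\beta)\ge2^j\{h^\circ(\eta_j)-\beta(\eta_j)\}.$$
If $p<2$, then $N'/N\to\infty$, so $2^j\beta(\eta_j)=o(N)$ by (17), while $2^jh^\circ(\eta_j)\asymp N$. If $p\ge2$, then $2^j\asymp N$, $\eta_j\asymp1$ and $h^\circ(\eta_j)=\eta_j^2$. By Lemma 1(a), the difference in braces is at least $\eta_j^4/(1+\eta_j^2)$. In both cases $V(\rho)/V(\beta)$ stays bounded away from one. ∎

### 5.6. Proof of Theorem 5

Every estimator has rescaled maximum risk at least $nR^*(\Theta)\asymp N$. For the first assertion it therefore suffices to prove a lower bound of order $N\Delta$. By (6), at each level in $I'$ all but a vanishing fraction of the coordinates $i$ satisfy $E_0\hat\mu_i^2\le e^{-(1-o(1))\ell}$. Call these coordinates quiet.

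Let $p\ge2$. Choose $\eta\in\mathcal E$ nearly attaining $V(h^\circ)$ and fix $c<1$. Set $\mu_{j,k}=\sqrt{ch^\circ(\eta_j)}$ for $j\in I'$, and zero otherwise. Every squared entry is at most $2c\ell/L$.

Consider the record of the distinct entries read in computing $\hat\mu_i$, together with the auxiliary randomness. Under $\mu$, its log likelihood ratio against zero is
$$\sum_{k\ \text{read}}(\mu_kz_k+\mu_k^2/2).$$
The second terms sum to at most $c\ell$. The first terms form a martingale with variance at most $2c\ell$. The change of measure leading to (22) shows that, uniformly over quiet $i$,
$$P_\mu\big(|\hat\mu_i|>\sqrt\lambda/\log n\big)\to0.$$
The risk at such a coordinate is thus at least $\mu_i^2-o(\lambda)$. Summing, and letting $c\to1$ and $K\to\infty$, gives the lower bound $(1-o(1))V(h^\circ)$. If $L=o(\log n)$ we are in Case A, where $V(h^\circ)\sim V(\rho)$. This also proves the second assertion.

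Let $p<2$, and choose $j$ with $N'/2<2^j\le N'$. Every vector with at most $2^j/L$ entries equal to $\sqrt\ell$ at level $j$, and zeros elsewhere, lies in $n^{1/2}\Theta$. Let the entries at this level independently equal $\sqrt\ell$ with probability $1/(2L)$, and zero otherwise.

Fix a quiet $i$. First run the computation of $\hat\mu_i$ with a single nonzero mean $\sqrt\ell$, placed at $i$. The log likelihood ratio of the full data is $N(\ell/2,\ell)$, so $|\hat\mu_i|\le1$ with probability $1-o(1)$.

Now add the other random entries, keeping the same noise and auxiliary randomness. They are independent of the first run, which read at most $L$ positions. With conditional probability at least $1/2$, none of the added entries falls at a position that was read, and the output is unchanged. The Bayes risk at level $j$ is therefore at least
$$(1-o(1))\,2^j\cdot\frac1{2L}\cdot\frac\ell2\asymp N\Delta.$$

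The same argument applies after clipping the estimates to $[0,\sqrt\ell]$, when the loss at this level is at most $2^j\ell$. The probability of more than $2^j/L$ nonzero entries is at most $e^{-2^j/(6L)}$. The part of the prior outside $n^{1/2}\Theta$ thus contributes $o(1)$, and the lower bound holds for the maximum risk over $\Theta$. ∎

## References

Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* **3** 203–268.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

Cai, T. T. (1999). Adaptive wavelet estimation: A block thresholding and oracle inequality approach. *Ann. Statist.* **27** 898–924.

Cai, T. T. (2002). On block thresholding in wavelet regression: Adaptivity, block size, and threshold level. *Statist. Sinica* **12** 1241–1273.

Cai, T. T. (2008). On information pooling, adaptability and superefficiency in nonparametric function estimation. *J. Multivariate Anal.* **99** 421–436.

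Cai, T. T. and Silverman, B. W. (2001). Incorporating information on neighbouring coefficients into wavelet estimation. *Sankhyā Ser. B* **63** 127–148.

Cai, T. T. and Zhou, H. H. (2009). A data-driven block thresholding approach to wavelet estimation. *Ann. Statist.* **37** 569–595.

Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

Donoho, D. L. and Johnstone, I. M. (1995). Adapting to unknown smoothness via wavelet shrinkage. *J. Amer. Statist. Assoc.* **90** 1200–1224.

Donoho, D. L. and Johnstone, I. M. (1998). Minimax estimation via wavelet shrinkage. *Ann. Statist.* **26** 879–921.

Efromovich, S. (2004). Analysis of blockwise shrinkage wavelet estimates via lower bounds for no-signal setting. *Ann. Inst. Statist. Math.* **56** 205–223.

Efromovich, S. and Pinsker, M. S. (1984). A learning algorithm for nonparametric filtering. *Autom. Remote Control* **45** 1434–1440.

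Hall, P., Kerkyacharian, G. and Picard, D. (1998). Block threshold rules for curve estimation using kernel and wavelet methods. *Ann. Statist.* **26** 922–942.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

Zhang, C.-H. (2005). General empirical Bayes wavelet methods and exactly adaptive minimax estimation. *Ann. Statist.* **33** 54–100.
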